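\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,geometry,hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf A complete graph over a ball with many mean curvature flows}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{quote}\small
\textsc{Abstract.} Over every non-empty open set $A\subsetneq\R^n$, $n\ge2$, a smooth complete graph is constructed which has uncountably many evolutions by graphical mean curvature flow and whose level set flow fattens. Over a ball it can be the graph of a rational function. This answers two questions of S\'aez and Schn\"urer.
\end{quote}

\section{Introduction}

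A basic question about mean curvature flow is whether a non-compact hypersurface determines its evolution. Complete graphs are a natural test, because for them existence is fully understood.

Let $A\subset\R^n$ be non-empty and open. A {\bf datum} on $A$ is a smooth function $u_0:A\to\R$ with compact sublevel sets, extended by $+\infty$ outside $A$. A {\bf solution} with this datum is a continuous function $u:\R^n\times[0,\infty)\to(-\infty,+\infty]$ such that $u(\cdot,0)=u_0$, $u$ is bounded below, the sets $\{u\le N,\ t\le N\}$ are compact, and $u$ is smooth and satisfies
\begin{equation}\label{mcf}
u_t=\Delta u-\frac{D^2u(Du,Du)}{1+|Du|^2}
\end{equation}
wherever $u<\infty$ and $t>0$. Its graph at time $t$ is a complete hypersurface over the domain $\Omega_t=\{u(\cdot,t)<\infty\}$.

These are the singularity resolving solutions of S\'aez and Schn\"urer \cite{SS}, who proved that one always exists and used $\partial\Omega_t$ to flow $\partial A$ through singularities. The last two of the five open problems in \cite{SS} are the following.
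\begin{enumerate}
\item[(Q1)] Is the solution unique?
\item[(Q2)] Does the level set flow of the graph of $u_0$ fatten, and is this related to the fattening of the level set flow of $\partial A$?
\end{enumerate}
The table collects the main settings in which graphical mean curvature flow is known to be unique.

\begin{center}\small
\begin{tabular}{|m{3.6cm}|m{7cm}|m{2.8cm}|}\hline
{\bf Domain} & {\bf Assumption} & {\bf Source}\\\hline
$\R^n$ & $n=1$, or rotationally symmetric solutions & \cite{CZ,DS}\\\hline
$\R^n$ & The initial function is asymptotically close to a Lipschitz function & \cite[Thm.~E.1]{LS}\\\hline
Any & The second fundamental form is bounded up to $t=0$ & \cite{CY}\\\hline
$\R^n$, or $\partial A$ has a unique smooth flow & The solutions are proper and satisfy $\sqrt{1+|Du|^2}\,h^i_j\ge-c\,\delta^i_j$ & \cite[Thms.~1.3, 1.4]{DS}\\\hline
\end{tabular}
\end{center}

For $A\ne\R^n$ each entry restricts the curvature of the solutions. The result of this paper shows that uniqueness fails without such a restriction, even over a disc.

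\begin{maintheorem}
Let $n\ge2$, let $A\subsetneq\R^n$ be non-empty and open, and let $g$ be a datum on $A$.
\begin{enumerate}
\item[(a)] One can change $g$ inside an arbitrarily small ball about a point of $\partial A$ so that the new datum has uncountably many solutions, and the level set flow of its graph has interior points at all small positive times.
\item[(b)] One can change $g$ outside any given compact subset of $A$ so that the new datum has exactly one solution, and the level set flow of its graph is the graph of that solution.
\item[(c)] On the ball $A=\{|X-e_1|<1\}$, the conclusions of {\rm(a)} hold for
\begin{equation}\label{example}
u_0(X)=\frac1{1-|X-e_1|^2}+\left(\frac{|X|^{10}}{X_n^2+|X|^{12}}\right)^{13}.
\end{equation}
All its solutions have the same domain $\Omega_t=\{|X-e_1|^2<1-2(n-1)t\}$.
\end{enumerate}
\end{maintheorem}

So the answer to (Q1) is no. As for (Q2), neither kind of fattening implies the other. In (c) the graph fattens although $\partial A$ is a round sphere. In (b) one may take for $A$ the inside of a figure eight, whose boundary fattens \cite{ES}, while the graph does not. The graph of \eqref{example} lies in an algebraic hypersurface, so by the Crofton formula it has bounded area ratios and hence finite entropy. The case $A=\R^n$ is not treated here, and the exponents are chosen only for convenience.

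\medskip

The proof of (a) runs along the following lines. The datum carries a \emph{blade}: a tall thin ridge along a hyperplane, which thins to nothing at one boundary point. The edge of a slab of thickness $\pi b$ recedes like a Grim Reaper, with speed $1/b$. If the datum is cut off at a great height, the blade is severed where it is thinnest. The cut then runs down so fast that it arrives from any height in a short time. If instead the blade is reinforced in a tiny ball about the boundary point, diffusion thickens it before a cut can form. Both modifications disappear in the limit, but their effects do not.

The first half of this argument adapts the idea of Charyyev \cite{Ch}, whose theorem was also found independently in \cite{ZOKA}. In \cite{Ch} a Grim Reaper tip is started farther and farther out in the narrowing corridor of the Yin-Yang curve, exponential barriers hold the rest of the curve near the walls, and an ancient flow is obtained as a limit. Here the corridor is the blade. It narrows quickly enough for the tip to come in from infinity in finite time, and a second barrier shows that the tip can also be kept out.

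Tips which arrive from infinity along a cusp go back to Ilmanen \cite[Example 7.3]{I92}; see \cite{BBF} for higher dimensions. In those examples the hypersurface becomes compact. Peachey \cite{P} obtained non-uniqueness for curves in a plane with a non-flat metric. In (c) the ambient space is Euclidean, and all the flows are complete graphs over one smooth family of balls.

\medskip

{\bf Organization of the paper.} Section \ref{GR} records an identity for deformed Grim Reapers and the results quoted from the literature. The data and their truncations are built in Section \ref{AD}, and the barriers in Section \ref{BA}. Section \ref{MA} contains the key estimate (Theorem \ref{key}) and the proof of the Main Theorem. Two computations are left to the Appendix.

\section{The Grim Reaper}\label{GR}

The following notation is used throughout.

\medskip
{\bf Coordinates.} Points of $\R^n$ are written $X=(w,y)$ with $w\in\R^{n-1}$ and $y=X_n$. The first coordinate is $x=X_1$, and $z$ is the height in $\R^{n+1}$. The vector $Y=(w,z)\in\R^n$ collects all coordinates except $y$. The unit vectors in the $x$ and $y$ directions are $e_1$ and $e_y$. Constants denoted by $C$ depend only on $n$ unless stated otherwise.

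\medskip
{\bf Touching.} Let $M_t\subset\R^{n+1}$ be a smooth mean curvature flow. A $C^2$ function $G$ \emph{touches} the flow at $(P,t)$ if $P\in M_t$, $G(P,t)=0$, and $G(\cdot,s)\ge0$ on $M_s$ near $P$ for all $s\le t$ near $t$. Let $\Pi$ be the orthogonal projection onto $T_PM_t$, and put
\[
\LL G=G_t-\tr(\Pi D^2G).
\]
Along the normal motion $(\frac d{dt}-\Delta_{M_t})G=\LL G$. Hence at a touching point
\begin{equation}\label{touch}
\Pi\nabla G=0,\qquad \LL G\le0 .
\end{equation}
Suppose that a flow meets a compact set $E$ in spacetime for the first time at $(P,t)$, after the initial time, and that $E=\{G\le0\}$ near this point. Then $G$ touches the flow at $(P,t)$.

\medskip

The Grim Reaper of width $\pi b$ is the planar curve $e^{x/b+t/b^2}=\cos(y/b)$, $|y|<\pi b/2$. All three barriers of Section \ref{BA} are deformations of it.

\begin{lemma}\label{identity}
Let $b(w,t)$ and $W(Y,t)$ be positive, let $y_0$ be constant, and put $\sigma=(y-y_0)/b$ and $G=W-\cos\sigma$. At a point where $G=0$ and $\Pi\nabla G=0$,
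\begin{equation}\label{id}
\begin{split}
\LL G={}&W_t-\tr(\Pi D^2W)-W|\Pi\nabla\sigma|^2-\frac2b\langle\Pi\nabla b,\Pi\nabla W\rangle\\
&+\frac{\sigma\sin\sigma}{b}\big(\tr(\Pi D^2b)-b_t\big).
\end{split}
\end{equation}
If $W=e^S$, the first line of the right-hand side equals
\[
W\Big(S_t-\tr(\Pi D^2S)-|\Pi\nabla S|^2-|\Pi\nabla\sigma|^2-\frac2b\langle\Pi\nabla b,\Pi\nabla S\rangle\Big).
\]
\end{lemma}

The proof is in the Appendix. Two further tools are quoted.

\medskip
{\bf Entire flows.} Let $f:\R^n\to\R$ be smooth and constant outside a compact set. By Ecker and Huisken \cite{EH}, equation \eqref{mcf} has a global solution with initial value $f$ and bounded derivatives. It will be called the \emph{flow of $f$}. By the maximum principle it stays between $\min f$ and $\max f$, and it depends continuously on $f$ in the supremum norm. For every $R>0$ it satisfies \cite[Theorem 2.1]{EH}
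\begin{equation}\label{grad}
\sqrt{1+|Du|^2}\,\big(R^2-|X|^2-u^2-2nt\big)_+\le\sup_{\R^n}\sqrt{1+|Df|^2}\,\big(R^2-|X|^2-f^2\big)_+ .
\end{equation}

\medskip
{\bf Weak set flows.} A closed subset of $\R^{n+1}\times[0,\infty)$ is a \emph{weak set flow} if every compact smooth mean curvature flow that is disjoint from it at some time stays disjoint from it. The \emph{level set flow} of a closed set is the largest weak set flow starting from it \cite[\S10]{I94}. The avoidance theorem of White \cite{W} states that two weak set flows in Euclidean space, compact or not, stay disjoint if their initial distance is positive.

If $u$ is a solution or an entire flow, then $\{z=u\}$, $\{z\le u\}$ and $\{z\ge u\}$ are weak set flows. Indeed, a first contact with a compact flow would occur at a smooth point of the graph, which the maximum principle excludes.

\section{Admissible Data}\label{AD}

Take a point of $A$ and a nearest point of $\partial A$. After a rigid motion, the latter is the origin, and $A$ contains an open ball which is centred on the positive $x$-axis and has $0$ on its boundary.

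A datum $u_0>0$ is {\bf admissible} if there are $r_0,C_0>0$ such that
\begin{enumerate}
\item[(A1)] $u_0(X)\ge|w|^{-24}$ whenever $0<|w|\le r_0$ and $|y|\le2|w|^6$;
\item[(A2)] $u_0(X)\le C_0/|X|$ whenever $0<|X|\le r_0$, $|X|\le2x$ and $|y|\ge|X|^5$.
\end{enumerate}
Condition (A1) describes the blade, and holds automatically outside $A$. Condition (A2) says that the graph is low on both sides of the blade.

\begin{lemma}\label{exist}
The function \eqref{example} is admissible. Every positive datum $g$ can be made admissible by a change in an arbitrarily small ball about $0$.
\end{lemma}

\begin{proof}
Let $\Phi=\big(|X|^{10}/(y^2+|X|^{12})\big)^{13}$, which is smooth on $\R^n\setminus\{0\}$. Where $|y|\ge|X|^5$ one has $\Phi\le1$. Where $|y|\le2|w|^6$ and $w\ne0$ is small, one has $\Phi\ge5^{-13}|X|^{-26}\ge|w|^{-24}$. Because of the interior ball, $\operatorname{dist}(X,\R^n\setminus A)\ge|X|/4$ for small $X$ with $|X|\le2x$. This proves the first claim.

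For the second, let $d$ be a smooth function on $A$ comparable to the distance to $\partial A$ \cite[Chapter VI]{St}. Take $u_0=(1-\chi)g+\chi(1/d+\Phi)$, where $\chi$ is a cutoff which equals $1$ near $0$ and is supported in the given ball.
\end{proof}

A {\bf $j$-truncation} of a datum $u_0$ is a smooth function $f:\R^n\to\R$, constant outside a compact set, with $f=u_0$ on $\{u_0\le j\}$ and $f\ge j$ elsewhere. Convex combinations of $j$-truncations are $j$-truncations.

For each $j$ fix a smooth non-decreasing function $\eta_j$ with $\eta_j(s)\le s$, with equality for $s\le j$, which is constant on $[j+1,\infty]$. Then $\eta_j\circ u_0$ is a $j$-truncation. The next lemma is essentially the existence proof of \cite{SS}.

\begin{lemma}\label{compact}
Let $f_j$ be $j$-truncations of a datum $u_0$, with $j\to\infty$, and let $u_j$ be their flows. Along a subsequence, $\min(u_j,N)\to\min(u,N)$ locally uniformly on $\R^n\times[0,\infty)$ for every $N$, where $u$ is a solution with datum $u_0$.
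\end{lemma}

\begin{proof}
For large $j$ one has $u_j\ge\min u_0$. For $j>R$ the right-hand side of \eqref{grad} involves only a fixed compact part of the graph of $u_0$. Hence, for each $N$, the gradients $|Du_j|$ are bounded uniformly for large $j$ on $\{|X|\le N,\ t\le N,\ u_j\le N\}$. The functions $\min(u_j,N)$ are therefore locally uniformly Lipschitz in $X$. Comparison with small shrinking spheres makes them equicontinuous in $t$, as in \cite[Lemma 6.1]{SS}.

A diagonal subsequence thus has a continuous limit $u$ with values in $[\min u_0,+\infty]$, and $u(\cdot,0)=u_0$. Near a point where $u<\infty$ and $t>0$ the equations are uniformly parabolic, so interior estimates show that $u$ is a smooth solution of \eqref{mcf}.

Finally, fix $N\ge0$. For large $|X|$ and large $j$, the ball of radius $\sqrt{2nN}+1$ about $(X,N+1)$ lies below the graph of $f_j$. It survives until time $N$, so $u(X,t)\ge N+1$ for $t\le N$. Hence $\{u\le N,\ t\le N\}$ is compact.
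\end{proof}

Now let $u_0$ be admissible. Two sequences of truncations are defined as follows.
\begin{enumerate}
\item Choose $t_j\downarrow0$ such that $t_j^{-1/2}>j+2$ and $u_0>j$ on $\{|X|\le6\sqrt{t_j}\}$.
\item The \emph{cut off} datum is $f_j^-=\eta_j\circ u_0$. It satisfies
\begin{equation}\label{minus}
f_j^-\le u_0,\qquad f_j^-<t_j^{-1/2}-1 .
\end{equation}
\item Let $\chi_j$ be a cutoff which equals $1$ on $\{|X|\le5\sqrt{t_j}\}$ and is supported in $\{|X|\le6\sqrt{t_j}\}$. With $L=t_j^{-3}$, the \emph{reinforced} datum is $f_j^+=(1-\chi_j)\,\eta_L\circ u_0+\chi_jL$. It satisfies
\begin{equation}\label{plus}
f_j^+\ge\min(u_0,t_j^{-3})>0,\qquad f_j^+=t_j^{-3}\ \text{ on }\{|X|\le5\sqrt{t_j}\}.
\end{equation}
\end{enumerate}
Both $f_j^-$ and $f_j^+$ are $j$-truncations of $u_0$. Let $u_j^\pm$ be their flows, shifted in time so that $u_j^\pm(\cdot,t_j)=f_j^\pm$.

\section{Barriers}\label{BA}

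Three subsets of spacetime are now defined. The tip will travel along the path
\[
Y_c(t)=(\xi e_1,\ t^{-1/2}),\qquad \xi=t^{1/3},
\]
in the hyperplane $y=0$.

\medskip
{\bf The walls.} Fix a time $t_1$, put $\xi_1=t_1^{1/3}$, and fix $Y_1$ with $|Y_1-Y_c(t_1)|\le2\xi_1^2$. With $b=\xi_1^{5/4}$ and $\lambda=\xi_1^{-3/2}$, let
\[
\sigma=\frac{y-2\xi_1^5}{b}-\frac\pi2,\qquad W=e^{2\lambda^2t-\lambda b}\sum_{i=1}^n\cosh\big(\lambda(Y-Y_1)_i\big),
\]
\[
\mathcal W=\{0\le t\le t_1,\ |\sigma|\le\pi/2,\ W\le\cos\sigma\}.
\]
This is a flat pancake on one side of the blade. Its mirror image in $\{y=0\}$ lies on the other side.

\begin{lemma}\label{wall}
If $t_1<1$, then $G=W-\cos\sigma$ does not touch any flow at a point of $\mathcal W$.
\end{lemma}

\begin{proof}
Here $b$ is constant, and $D^2W$ is non-negative with trace $\lambda^2W$. At a touching point \eqref{id} gives $\LL G\ge W(2\lambda^2-\lambda^2-b^{-2})>0$, contrary to \eqref{touch}.
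\end{proof}

{\bf The neck.} With $b=3\xi^5=3t^{5/3}$, let
\[
\sigma=\frac yb,\qquad S=\frac{\xi^2-|Y-Y_c(t)|}{b},\qquad \mathcal N=\{t>0,\ |\sigma|\le1,\ \cos\sigma\le e^S\}.
\]
This is a spool which passes through the blade. Its curved side is a sphere of Grim Reaper tips. On $\mathcal N$ one has $S\ge\log\cos1>-1$, so $|Y-Y_c(t)|\le2\xi^2$ for small $t$.

\begin{lemma}\label{neck}
For small $t$, the function $G=\cos\sigma-e^S$ does not touch any flow at a point of $\mathcal N$.
\end{lemma}

\begin{proof}
At a zero of $G$ in $\mathcal N$ one has $-1<S\le0$. Thus $|Y-Y_c|\ge\xi^2$, and $S$ is smooth there. The vectors $\nabla S$ and $\nabla\sigma$ are orthogonal and have length $1/b$, so
\[
|\Pi\nabla S|^2+|\Pi\nabla\sigma|^2\ge b^{-2}.
\]
Since $|Y_c'|\le C\xi^{-9/2}$, $|(\xi^2)'|\le C\xi^{-1}$ and $b_t/b\le C\xi^{-3}$,
\[
|S_t|\le\frac{C\xi^{-9/2}}b\le\frac{C\xi^{1/2}}{b^2},\qquad |D^2S|\le\frac{C}{b\,\xi^2}\le\frac{C\xi^3}{b^2}.
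\]
Apply Lemma \ref{identity} to $-G$, using $\nabla b=0$ and $b_t>0$. At a touching point this gives $\LL G\ge e^Sb^{-2}(1-C\xi^{1/2})>0$, contrary to \eqref{touch}.
\end{proof}

{\bf The blade.} Let $\Lambda$ be a large constant. With $\rho=(|w|^2+t)^{1/2}$ and $b=\rho^6$, let
\[
\sigma=\frac yb,\qquad S=\frac4{b^2}\Big(t+|w|^8-(z+\Lambda)^{-1/3}\Big),
\]
\[
\mathcal B=\{t>0,\ z\ge0,\ |\sigma|\le\pi/2,\ e^S\le\cos\sigma\}.
\]
This plate thickens with time while its top edge descends. On $\mathcal B$ one has $S\le0$, that is,
\begin{equation}\label{top}
z+\Lambda\le(t+|w|^8)^{-3}.
\end{equation}
In particular $\rho$ is uniformly small on $\mathcal B$ when $\Lambda$ is large.

\begin{lemma}\label{blade}
For large $\Lambda$, the function $G=e^S-\cos\sigma$ does not touch any flow at a point of $\mathcal B$.
\end{lemma}

\begin{proof}
Put $W=e^S$ and $\mu=1+\rho|S|$. It is shown in the Appendix that on $\mathcal B$
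\begin{equation}\label{est}
S_t\ge4b^{-2},\qquad |\nabla\sigma|^2\le2b^{-2},\qquad b|\nabla S|\le C\rho\mu^4,\qquad b^2|D^2S|\le C\rho\mu^7 .
\end{equation}
Moreover $|\nabla b|\le6\rho^5$, $b_t=3\rho^4$ and $D^2b\ge6\rho^4e_1\otimes e_1$. At a touching point Lemma \ref{identity} therefore gives
\begin{equation}\label{two}
\LL G\ge\frac W{\rho^{12}}\big(2-C\rho\mu^8\big)+\frac{3\sigma\sin\sigma}{\rho^2}\big(2|\Pi e_1|^2-1\big).
\end{equation}

{\bf Case 1$^\circ$:} $W\ge\rho$. Then $|S|\le\log(1/\rho)$ and $\mu\le2$. The first term in \eqref{two} is at least $\rho^{-11}$, and the second is at least $-5\rho^{-2}$. So $\LL G>0$.

\medskip
{\bf Case 2$^\circ$:} $W<\rho$. Since $\cos\sigma=W$, the angle $|\sigma|$ is close to $\pi/2$, and $\sigma\sin\sigma\ge1$. One has
\[
b\nabla G=Wb\nabla S+\sin\sigma\,(e_y-\sigma\nabla b),\qquad |Wb\nabla S|\le C\rho\,e^{-|S|}(1+|S|)^4\le C\rho .
\]
As $\Pi\nabla G=0$, the normal of the flow is close to $\pm e_y$. Hence $|\Pi e_1|^2\ge2/3$, and the second term in \eqref{two} is at least $\rho^{-2}$. If $|S|\le1/\rho$, then $\mu\le2$ and the first term is positive. If $|S|>1/\rho$, the first term is at least $-C\rho^{-11}e^{-|S|}(1+|S|)^8\ge-1$. Again $\LL G>0$.

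\medskip
Both cases contradict \eqref{touch}.
\end{proof}

\section{The Main Argument}\label{MA}

The following estimate shows that the two sequences of Section \ref{AD} stay far apart.

\begin{theo}\label{key}
Let $u_0$ be admissible. There is $t_0>0$, independent of $j$, such that whenever $t_j\le t\le t_0$:
\begin{enumerate}
\item {\rm(The tip arrives)} \quad $u_j^-(t^{1/3}e_1,t)<t^{-1/2}$;
\item {\rm(The blade survives)} \quad $u_j^+(t^{1/3}e_1,t)>t^{-2}$.
\end{enumerate}
\end{theo}

\begin{proof}[\bf Proof of Main Theorem]
{\bf (a)} After adding a constant, $g$ is positive. By Lemma \ref{exist} it suffices to treat an admissible datum $u_0$. By Lemma \ref{compact}, and since $t_j\to0$, along a subsequence $u_j^-$ and $u_j^+$ converge to solutions $u^-$ and $u^+$ with datum $u_0$. By Theorem \ref{key},
\[
u^-(t^{1/3}e_1,t)\le t^{-1/2}<t^{-2}\le u^+(t^{1/3}e_1,t)\qquad(0<t\le t_0<1).
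\]
So for each such $t$ the open set $\{(X,z):u^-(X,t)<z<u^+(X,t)\}$ is non-empty.

Let $(X,z)$ be a point of this set. For large $j$ in the subsequence, $u_j^-(X,t)<z<u_j^+(X,t)$. By continuous dependence, there is $s_j\in[0,1]$ such that the flow of $(1-s_j)f_j^-+s_jf_j^+$, started at time $t_j$, has the value $z$ at $(X,t)$. These initial functions are $j$-truncations. Lemma \ref{compact} thus gives a solution $u$ with datum $u_0$ and $u(X,t)=z$.

Hence there are uncountably many solutions. Their graphs are weak set flows starting from the graph of $u_0$, so its level set flow at time $t$ contains the whole open set.

\medskip
{\bf (b)} Let $K$ be the compact set, which may be assumed non-empty. Fix an integer $k_0\ge1+\max_K|g|$. For $k\ge k_0$, smooth increasing functions $\Theta_k:(-\infty,k)\to\R$ which tend to $+\infty$ at $k$ are chosen inductively, and extended by $+\infty$. The first one is the identity on $(-\infty,k_0-1]$.

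Given $\Theta_k$, the function $g_k=\Theta_k\circ g$ is a datum on $\{g<k\}$, a set with compact closure in $A$. By Lemma \ref{compact}, the flows of $\eta_L\circ g_k$ converge along a sequence $L\to\infty$ to a solution $U_k$ with datum $g_k$. Choose $L_k$ in this sequence, larger than $k$, $\Theta_k(k-1)$ and all earlier $L_i$, such that the flow $v_k$ of $f_k=\eta_{L_k}\circ g_k$ satisfies
\begin{equation}\label{close}
|\min(v_k,k)-\min(U_k,k)|\le1/k\qquad\text{for }|X|\le k,\ t\le k .
\end{equation}
Then choose $\Theta_{k+1}\le\Theta_k$, equal to $\Theta_k$ wherever $\Theta_k\le L_k+1$.

The $\Theta_k$ stabilize on every half-line $(-\infty,s]$ to a smooth increasing function $\Theta$ which tends to $+\infty$. So $u_0=\Theta\circ g$ is a datum, $u_0=g$ on $K$, and $f_k\le u_0\le g_k$ for all $k$.

Let $\delta>0$. The sets $\{z\le f_k-\delta\}$ and $\{z\ge u_0\}$ are a positive distance apart, because $f_k$ is uniformly continuous. The same is true of $\{z\ge g_k+\delta\}$ and $\{z\le u_0\}$, because $u_0$ is uniformly continuous near the closure of $\{g<k\}$. Apply the avoidance theorem and let $\delta\to0$. It follows that every solution $u$ with datum $u_0$ satisfies $v_k\le u\le U_k$, and that the level set flow of the graph of $u_0$ lies in $\{v_k\le z\le U_k\}$.

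A solution exists by Lemma \ref{compact}. Letting $k\to\infty$ in \eqref{close} shows that it is unique, and that the level set flow is its graph.

\medskip
{\bf (c)} The datum \eqref{example} is admissible, so the proof of (a) applies to it. It remains to find the domain of an arbitrary solution $u$. Put $s=|X-e_1|$ and $D=r^2-s^2-2(n-1)t$, and consider times $t\le T<r^2/(2(n-1))$.

If $r>1$, then $\{D\le0\}\times\R$ is the outside of a shrinking cylinder, and starts at a positive distance from $\{z\ge u_0\}$. By avoidance, $\Omega_t\subset\{D>0\}$. Since $\Omega_t$ is open, it lies in the stated ball, and it is empty once that ball has vanished.

If $r<1$, let $U=1/D+C_1(1+t)$ on $\{D>0\}$. Then
\[
U_t-\frac{n-1}{s}U_s-\frac{U_{ss}}{1+U_s^2}=C_1-\frac{2D^2+8s^2D}{D^4+4s^2}.
\]
The last quotient is bounded for $t\le T$, because $D+s^2$ is bounded below by a positive constant. So for large $C_1$ the function $U$ is a strict supersolution of \eqref{mcf}, and $\{z\ge U,\ t\le T\}$ is a weak set flow by \eqref{touch}. For large $C_1$ it starts at a positive distance from $\{z\le u_0\}$. By avoidance, $u<U<\infty$ on $\{D>0\}$. Letting $r\to1$ finishes the proof.
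\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{key}]
All smallness conditions below depend only on $n$, $r_0$ and $C_0$.

\medskip
{\bf Step 1$^\circ$: the walls stay in place.} Let $t_j\le t_1\le t_0$, and let $\mathcal W$ be a wall with parameters $t_1$ and $Y_1$. The inequality $W\le1$ forces $|(Y-Y_1)_i|\le b+\lambda^{-1}\log2\le2b$. So $\mathcal W$ is compact, and on it
\[
X=\xi_1e_1+O(\xi_1^{5/4}),\qquad y\ge2\xi_1^5,\qquad z=\xi_1^{-3/2}+O(\xi_1^{5/4}).
\]
For small $t_0$ these points satisfy the hypotheses of (A2), and $z>C_0/|X|$. By \eqref{minus} they lie strictly above the graph of $f_j^-$. Since $W>0$, the set $\mathcal W$ has no points with $|\sigma|=\pi/2$. Lemma \ref{wall} now excludes a first contact, so the graph of $u_j^-$ misses $\mathcal W$ for $t_j\le t\le t_1$.

At $Y=Y_1$, $y=3\xi_1^5$, $t=t_1$ one has
\[
W=n\exp\big(2-\xi_1^{-1/4}\big)<\sin\big(\xi_1^{15/4}\big)=\cos\sigma ,
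\]
so this point lies in $\mathcal W$. The same argument applies to the mirror image. As $t_1$ and $Y_1$ were arbitrary, for $t_j\le t\le t_0$ the graph of $u_j^-(\cdot,t)$ misses the set
\begin{equation}\label{faces}
\{|y|=3\xi^5,\ |Y-Y_c(t)|\le2\xi^2\}.
\end{equation}

\medskip
{\bf Step 2$^\circ$: the tip arrives.} The set $\mathcal N\cap\{t_j\le t\le t_0\}$ is compact. At time $t_j$ it lies in $\{z\ge t_j^{-1/2}-1\}$, hence strictly above the graph of $f_j^-$ by \eqref{minus}. Suppose that the graph of $u_j^-$ meets it later, and consider a first contact. The faces $|\sigma|=1$ of $\mathcal N$ lie in \eqref{faces}, so $|\sigma|<1$ at the contact point. Then $\cos\sigma-e^S$ touches the flow there, contrary to Lemma \ref{neck}.

Thus the graph never meets the path $Y=Y_c(t)$, $y=0$, which lies in $\mathcal N$. This path starts above the graph, so it stays above it. This is assertion (1).

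\medskip
{\bf Step 3$^\circ$: the blade survives.} Fix $\Lambda$ so large that Lemma \ref{blade} holds, and that $|w|\le r_0$ and $\frac\pi2(17t)^3\le\sqrt t$ on $\mathcal B$. By \eqref{top}, the set $\mathcal B\cap\{t\ge t_j\}$ is compact. Let $(X,z)$ be a point of $\mathcal B$ at time $t_j$. Then $z<t_j^{-3}$, and there are two possibilities.

If $|w|\le4\sqrt{t_j}$, then $|y|\le\frac\pi2(17t_j)^3\le\sqrt{t_j}$. So $|X|\le5\sqrt{t_j}$, and $z<f_j^+(X)$ by \eqref{plus}.

If $|w|>4\sqrt{t_j}$, then $|y|\le\frac\pi2(\frac{17}{16})^3|w|^6\le2|w|^6$. By \eqref{top} and (A1), $z<|w|^{-24}\le u_0(X)$. Again $z<f_j^+(X)$ by \eqref{plus}.

So the graph of $u_j^+$ misses $\mathcal B$ at time $t_j$. A first contact would have $z>0$, because $u_j^+>0$, and $|\sigma|<\pi/2$, because $e^S>0$. Then $e^S-\cos\sigma$ would touch the flow, contrary to Lemma \ref{blade}. Hence the graph misses $\mathcal B$ for all $t\ge t_j$.

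The set $\mathcal B$ contains each vertical segment $\{y=0,\ 0\le z\le(t+|w|^8)^{-3}-\Lambda\}$, and the lower end of such a segment is below the graph. Therefore
\[
u_j^+\big((w,0),t\big)>(t+|w|^8)^{-3}-\Lambda\qquad(t\ge t_j).
\]
At $w=t^{1/3}e_1$ the right-hand side is at least $(2t)^{-3}-\Lambda$, which exceeds $t^{-2}$ for $t\le t_0$ if $t_0$ is small. This is assertion (2).
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{identity}}
Differentiating $G=W-\cos\sigma$ gives
\begin{gather*}
G_t=W_t-\frac{b_t}b\,\sigma\sin\sigma,\qquad \nabla G=\nabla W+\sin\sigma\,\nabla\sigma,\\
D^2G=D^2W+\cos\sigma\,\nabla\sigma\otimes\nabla\sigma+\sin\sigma\,D^2\sigma .
\end{gather*}
Since $b\sigma=y-y_0$ is linear,
\[
bD^2\sigma=-\sigma D^2b-\nabla b\otimes\nabla\sigma-\nabla\sigma\otimes\nabla b .
\]
The condition $\Pi\nabla G=0$ reads $\sin\sigma\,\Pi\nabla\sigma=-\Pi\nabla W$. Hence
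\[
-\sin\sigma\,\tr(\Pi D^2\sigma)=\frac{\sigma\sin\sigma}b\tr(\Pi D^2b)-\frac2b\langle\Pi\nabla b,\Pi\nabla W\rangle .
\]
Together with $\cos\sigma=W$, this gives \eqref{id}. The last statement follows from the identity $D^2e^S=e^S(D^2S+\nabla S\otimes\nabla S)$.

\subsection{The estimates \eqref{est}}
Write $S=4b^{-2}\Psi$, where $\Psi=t+|w|^8-\theta$ and $\theta=(z+\Lambda)^{-1/3}$. On $\mathcal B$ one has $S\le0$, and $\rho$ is small. Therefore
\[
S_t=\frac4{b^2}-\frac{2Sb_t}b\ge\frac4{b^2},\qquad |\nabla\sigma|^2=\frac{1+\sigma^2|\nabla b|^2}{b^2}\le\frac2{b^2}.
\]
Next, $|\Psi|=\frac14\rho^{12}|S|\le\rho^{11}\mu$, and so $\theta=t+|w|^8+|\Psi|\le2\rho^2\mu$. Since $\theta_z=-\frac13\theta^4$ and $\theta_{zz}=\frac49\theta^7$,
\[
|\nabla\Psi|\le C\rho^7\mu^4,\qquad |D^2\Psi|\le C\rho^6\mu^7 .
\]
Also $|\nabla(b^{-2})|\le Cb^{-2}\rho^{-1}$ and $|D^2(b^{-2})|\le Cb^{-2}\rho^{-2}$. The product rule gives
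\[
b^2|\nabla S|\le C(\rho^7\mu^4+\rho^{10}\mu),\qquad b^2|D^2S|\le C(\rho^6\mu^7+\rho^6\mu^4+\rho^9\mu).
\]
As $b=\rho^6$ and $\mu\ge1$, the remaining two estimates in \eqref{est} follow.

\end{document}
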